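\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of solitary waves in the Ikeda map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ikeda map describes one round trip of light in a driven nonlinear cavity. The Lugiato--Lefever equation is its mean-field limit. We prove that the map has asymptotically stable solitary waves when the loss is small, without assuming that dispersion or nonlinear phase shift per round trip are small. The result applies to every nondegenerate ground state satisfying the slope condition in dimensions one to three and to all but countably many cavity lengths, and it is uniform in the mean-field limit. For the Kerr nonlinearity it yields super cavity solitons of every order, with sharp pump thresholds. Hence arbitrarily many stable solitons of different height can coexist. The critical multiplier is embedded in continuous spectrum. We treat it by combining limiting absorption, Wiener's theorem, and the symplectic structure of the round trip.
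\end{abstract}

\maketitle

\section{Introduction}

Light in a driven ring resonator propagates through a nonlinear medium, loses part of its power, and is then superposed with the pump. The field after successive round trips obeys the \emph{Ikeda map}
\begin{equation}\label{ikeda}
 u_{n+1}=\cT(u_n):=\eu^{-\eps T}\,\Phi_T(u_n)+\eps T f,
\end{equation}
where $\Phi_t$ is the flow of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
 \iu u_t=-\Delta u+\zeta u-g(|u|^2)u,\qquad x\in\R^d.
\end{equation}
Here $T>0$ is the cavity length, $\eps T>0$ the loss, $\zeta T$ the detuning, and $f$ the pump. The Kerr nonlinearity is $g(r)=r$. We refer to \cite{Ikeda,Review} for the physical background. Formally letting $T\to0$ gives the Lugiato--Lefever equation (LLE)
\[
 \iu u_t=-\Delta u+\zeta u-g(|u|^2)u+\iu\eps(f-u),
\]
the standard model for Kerr frequency combs.

The rigorous theory of cavity solitons has been developed for this limit equation. For the one-dimensional Kerr LLE with small $\eps$, Bengel \cite{Bengel} proved that two solitary waves bifurcate from the NLS soliton when $\pi^2f^2>8\zeta$, and that one of them is asymptotically stable. This justifies a perturbation argument of Kaup and Newell \cite{KN}. Periodic waves are treated in \cite{HSS,MR}, stable trains of solitons in \cite{BdR}, and spatially periodic pumps in \cite{BdR2}.

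The LLE presupposes that the field changes little during one round trip. The question whether \eqref{ikeda} itself has stable solitary fixed points is older than the LLE. McLaughlin, Moloney and Newell found them numerically in 1983 and explained them by a formal projection onto the soliton parameters \cite{MMN,AMMN}. The map also has solitons that the LLE does not describe, because the soliton phase may gain any multiple of $2\pi$ per round trip. These \emph{super cavity solitons} were predicted in \cite{HW} and observed in \cite{Anderson}. A recent numerical study of the soliton branches and their Floquet spectra is \cite{Xu}. We are not aware of an existence or stability proof for solitary waves of \eqref{ikeda}.

The obstacle is a resonance. For the LLE, the kernel of the linearized NLS is separated from the essential spectrum by a gap, on which the Lyapunov--Schmidt reduction in \cite{Bengel} relies. For the map, the essential spectrum of the linearized round trip covers the unit circle, so the multiplier $1$ is embedded. The soliton therefore radiates at the infinitely many wave numbers with $(|k|^2+\zeta)T\in2\pi\Z$, known as Kelly sidebands \cite{Kelly}. In conservative systems such resonances typically destroy periodic states \cite{SW}. The loss moves the essential spectrum inward, but only by an amount comparable to the perturbation itself. Moreover, the essential spectrum has both Krein signatures at every point, so the index count of \cite{Bengel} is not available.

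We overcome this obstacle for general ground states. Theorem~\ref{thm:ex} gives existence, Theorem~\ref{thm:spec} decides spectral stability, and Theorem~\ref{thm:nonlin} gives asymptotic stability. The proofs do not use integrability, and internal modes and embedded eigenvalues are allowed.

\subsection{Main results}

Let $d\in\{1,2,3\}$ and $g\in C^\infty([0,\infty),\R)$ with $g(0)=0$. Fix $\omega>0$ and a positive radial Schwartz function $\phi$ with
\[
 -\Delta\phi+\omega\phi-g(\phi^2)\phi=0.
\]
Put $L_-=-\Delta+\omega-g(\phi^2)$ and $L_+=L_--2g'(\phi^2)\phi^2$. We assume the classical conditions for orbital stability of $\phi$ in NLS \cite{GSS,Weinstein}:
\begin{itemize}
\item[(A)] $L_+$ has exactly one negative eigenvalue, counted with multiplicity, $\Ker L_+=\Span\{\partial_1\phi,\dots,\partial_d\phi\}$, and the radial solution $\chi$ of $L_+\chi=-\phi$ satisfies $\int\phi\chi>0$.
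\end{itemize}
The profile $\phi$ is a fixed point of $\Phi_T$ exactly when $\omega\in\zeta+(2\pi/T)\Z$. We assume this relation. Since $\cT$ depends only on $\zeta T$ modulo $2\pi$, we may then set $\zeta=\omega$.

The pump is $f=f_\infty+f_0$, where $f_\infty\in\R$ and $f_0$ is a real radial Schwartz function. We write
\[
 m=\int\phi^2,\qquad p=\int f\phi,\qquad q=\int\nabla f\cdot\nabla\phi .
\]
The linearization of \eqref{nls} at $\phi$ is $\cL(h_1+\iu h_2)=L_-h_2-\iu L_+h_1$. Let $\Lambda$ be the countable, possibly empty, set of all $\beta>0$ such that $\iu\beta$ is an eigenvalue of $\cL$.

\begin{Definition}
A length $T_0\ge0$ is \emph{nonresonant} if $T_0=0$, or if $\omega T_0\notin2\pi\Z$ and $(\beta+\beta')T_0\notin2\pi\Z$ for all $\beta,\beta'\in\Lambda$.
\end{Definition}

All but countably many lengths are nonresonant. We fix one of them, and we fix an odd integer $s>d/2$. The parameters $\eps$ and $T$ are always positive. For $(\eps,T)$ near $(0,T_0)$, the map with pump $f_\infty$ has a unique small constant fixed point $u_\infty=\mathcal O(\eps)$.

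\begin{Theorem}\label{thm:ex}
Assume \textup{(A)} and $p>m$, and let $p\cos\theta_0=m$. For all $(\eps,T)$ sufficiently close to $(0,T_0)$, the map \eqref{ikeda} has a radial fixed point $u\in u_\infty+H^s(\R^d)$ with
\[
 \|u-\eu^{\iu\theta_0}\phi\|_{L^\infty}=\mathcal O(\eps),\qquad
 \|u-u_\infty-\eu^{\iu\theta_0}\phi\|_{H^s}=\mathcal O(\sqrt\eps).
\]
The condition on the pump is sharp. For any value of $p$, if $u_\infty+v$ are fixed points with $v\to\eu^{\iu\theta}\phi$ in $H^s$ along a sequence $(\eps,T)\to(0,T_0)$, then $p\cos\theta=m$.
\end{Theorem}

Let $\cA=D\cT(u)$, acting on the complexification of $H^s(\R^d,\R^2)$.

\begin{Theorem}\label{thm:spec}
Let $u$ be as in Theorem~\ref{thm:ex} and $a\in(0,1)$. The following holds for $(\eps,T)$ sufficiently close to $(0,T_0)$.
\begin{enumerate}
\item[(i)] If $\sin\theta_0<0$, or if $\sin\theta_0>0$ and $q>0$, then $\cA$ has a real eigenvalue $1+T\sqrt{\eps b}\,(1+o(1))>1$. Here $b=-p\sin\theta_0/\int\phi\chi$ in the first case and $b=4q\sin\theta_0/(dm)$ in the second.
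\item[(ii)] If $\sin\theta_0>0$ and $q<0$, then $\sigma(\cA)\subset\{|\mu|<\eu^{-(1-a)\eps T}\}$.
\item[(iii)] If $\sin\theta_0>0$ and $f$ is constant, then
\[
 \sigma(\cA)\subset\{|\mu|<\eu^{-(1-a)\eps T}\}\cup\{1\}.
\]
The eigenvalue $1$ is semisimple with eigenspace $\Span\{\partial_1u,\dots,\partial_du\}$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:nonlin}
In cases \textup{(ii)} and \textup{(iii)}, let $a\in(0,1)$ and let $(\eps,T)$ be sufficiently close to $(0,T_0)$. There are $\delta,C>0$, depending on $\eps$ and $T$, with the following property. If $\|v_0\|_{H^s}<\delta$, then all iterates $\cT^n(u+v_0)$ exist, and there is $\sigma_\infty\in\R^d$ such that
\[
 \|\cT^n(u+v_0)-u(\cdot-\sigma_\infty)\|_{H^s}\le C\|v_0\|_{H^s}\,\eu^{-(1-a)\eps Tn},\qquad n\ge0 .
\]
In case \textup{(ii)} we have $\sigma_\infty=0$.
\end{Theorem}

For Kerr resonators all hypotheses can be verified.

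\begin{Corollary}\label{cor:kerr}
Let $d=s=T=1$ and $g(r)=r$, let $f>0$ be constant, and let $\zeta\notin2\pi\Z$. If $\eps$ is sufficiently small, then for every
\[
 \omega\in\zeta+2\pi\Z\quad\text{with}\quad 0<\omega<\frac{\pi^2f^2}{8}
\]
the map \eqref{ikeda} has an asymptotically orbitally stable fixed point
\[
 u(x)=\eu^{\iu\theta_0}\sqrt{2\omega}\,\sech(\sqrt\omega\,x)+\mathcal O(\eps),\qquad
 \theta_0=\arccos\frac{2\sqrt{2\omega}}{\pi f},
\]
and a spectrally unstable one with phase $-\theta_0$.
\end{Corollary}

The number of coexisting stable solitons in Corollary~\ref{cor:kerr} is $\pi f^2/16+\mathcal O(1)$, and all of them sit on the same background.

\begin{Remark}
The case $T_0=0$ is the mean-field regime. No relation between $\eps$ and $T$ is required there, so the solitons of \cite{Bengel} have stable counterparts in the map, uniformly as $T\to0$.
\end{Remark}

\begin{Remark}
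For $d=1$ and $g'(0)>0$, condition (A) holds for small $\omega$ by rescaling to the cubic case. This includes saturable media as in \cite{MMN}. For $g(r)=r-r^2$ and $d=2,3$, it holds for $\omega$ close to $3/16$ by \cite{LRN}.
\end{Remark}

\begin{Remark}
A bell-shaped pump and a radially decreasing $\phi$ give $q>0$. For $\sin\theta_0>0$, the proof shows that the centered wave is then stable against radial perturbations and unstable against odd ones. This symmetry breaking was reported for the LLE in \cite{Hendry}.
\end{Remark}

\begin{Remark}
We do not treat resonant lengths, periodic boundary conditions in $x$, or losses of order one.
\end{Remark}

\subsection{Outline of the paper}
Section~\ref{sec:ex} contains the proof of Theorem~\ref{thm:ex} and of the two resolvent estimates that replace the spectral gap. The stability theorems and Corollary~\ref{cor:kerr} are proved in Section~\ref{sec:stab}.

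\section{Existence of solitary wave solutions}\label{sec:ex}

We identify $\C$ with $\R^2$, denote multiplication by $\iu$ by $J$, and put
\[
 \langle h,k\rangle=\int h\cdot k,\qquad \Omega(h,k)=\langle Jh,k\rangle,\qquad N(u)=g(|u|^2)u .
\]
With $L=\operatorname{diag}(L_+,L_-)$ and $\mathcal V=JN'(\phi)$, we have
\[
 \cL=-JL=J(\Delta-\omega)+\mathcal V,\qquad \Omega(\cL h,k)=\langle Lh,k\rangle.
\]
In spectral arguments we complexify and extend both forms bilinearly. The symbols $\iu$ and $\bar h$ then refer to the complexification. We abbreviate $\rho=\eu^{-\eps T}$ and $U=\eu^{T\cL}$. Implicit constants do not depend on $\eps$, $T$, or the spectral parameter.

We use three further spaces:
\begin{itemize}
\item $Z=\R^2\oplus H^s$. The NLS is locally well posed in $Z$ and has a smooth flow. The constant part evolves autonomously.
\item $M=W^{s,\infty}+H^s$. This is a Banach algebra which contains $H^s$ as an ideal and is stable under composition with smooth functions.
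\item $\Sigma^k$, the space of all $h$ with $x^\alpha\partial^{\alpha'}h\in L^2$ for $|\alpha|+|\alpha'|\le k$. The group $\eu^{t\cL}$ is bounded on $\Sigma^k$ for bounded $t$.
\end{itemize}
Radiation tails are measured in the norm
\[
 \|y\|_Y=\sup_{0\le t\le T}\|\eu^{t\cL}y\|_M+\sqrt\eps\,\|y\|_Z\lesssim\|y\|_Z .
\]

\subsubsection*{\bf The linearized round trip}
Consider the $d+1$ pairs
\[
 (e,e^*)=(J\phi,\chi),\qquad (e,e^*)=(\partial_j\phi,-\tfrac12x_jJ\phi).
\]
They satisfy $\cL e=0$ and $\cL e^*=e$, and hence $Ue^*=e^*+Te$. The number $\kappa=\Omega(e,e^*)$ equals $-\langle\phi,\chi\rangle$ for the first pair and $m/4$ for the others. Let $X_0$ be the span of all these vectors, $X_c$ its $\Omega$-orthogonal complement, and $P_0,P_c$ the associated projections. They commute with $\cL$.

Under (A), we have $\langle Lh,\bar h\rangle\gtrsim\|h\|_{H^1}^2$ on $X_c$ \cite{GSS,Weinstein}. Indeed, $L_+\ge0$ on $\{\phi\}^\perp$, $L_-\ge0$, and $X_c$ contains none of the null vectors. Therefore
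\[
 (h,k)=\sum_{0\le j\le(s-1)/2}\langle L\cL^jh,\cL^j\bar k\rangle
\]
is a scalar product on $X_c$. Its norm $|\cdot|$ is equivalent to the $H^s$ norm, and $\eu^{t\cL}$ is unitary for it. Since $\cL$ is Fredholm of index zero and injective on $X_c$, it is invertible there.

We choose an orthonormal basis $(\psi_j)$ of eigenvectors, $\cL\psi_j=\iu\beta_j\psi_j$, of the pure point subspace of $\cL$ in $X_c$. Then $|\beta_j|\in\Lambda$.

Fix $a\in(0,1)$. For $\nu\in\cD:=\{|\nu|\ge\eu^{a\eps T}\}$ we put
\[
 \xi=\frac{\nu-1}{T},\qquad R(\nu)=T(\nu-U)^{-1}P_c .
\]
Thus $|\xi|\ge a\eps$ and $\|R(\nu)\|_{H^s\to H^s}\lesssim\eps^{-1}$. The symbol $o(1)$ denotes a quantity that tends to zero as $(\eps,T,\xi)\to(0,T_0,0)$ with $\nu\in\cD$.

The bound $\eps^{-1}$ exactly cancels the size of the perturbation. The next two lemmas improve it for localized sources. Their proofs are given at the end of this section.

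\begin{Lemma}\label{lem:lap}
Let $k=s+7$. For $(\eps,T,\xi)$ near $(0,T_0,0)$ and $b\in\Sigma^k$,
\[
 \|R(\nu)b\|_Y\lesssim\|b\|_{\Sigma^k}.
\]
Moreover, $\Omega(b,R(\nu)b)-\Omega(b,R(\rho^{-1})b)=o(1)\|b\|_{\Sigma^k}^2$.
\end{Lemma}

For $G\in L^\infty(0,T;H^s)$, with norm $\|G\|_\infty$, we define
\[
 \cK_TG=\frac1T\int_0^T\eu^{(T-t)\cL}\langle x\rangle^{-1}G(t)\,dt .
\]

\begin{Lemma}\label{lem:rage}
The operator $\cK_T$ is compact. Consider a sequence $(\eps,T,\nu,G)$ with $(\eps,T)\to(0,T_0)$, $\nu\in\cD$, and $\|G\|_\infty$ bounded. Along a subsequence, $\eps R(\nu)\cK_TG$ converges in $H^s$ to a vector $\sum_ja_j\psi_j$, where $a_j\ne0$ only if
\begin{equation}\label{res}
 T^{-1}|\nu-\eu^{\iu\beta_jT}|\to0 .
\end{equation}
In particular, $\eps\|R(\nu)\cK_T\|=o(1)$.
\end{Lemma}

\subsubsection*{\bf The nonlinear round trip}
Let $y\in Z$ and $z(t)=\Phi_t(\phi+y)-\phi$. We define $Q$ and $B$ by
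\[
 \Phi_T(\phi+y)=\phi+Uy+TQ(y),\qquad D\Phi_T(\phi+y)=U+TB,
\]
so that $B=DQ(y)$.

\begin{Lemma}\label{lem:flow}
Let $K>0$ and $\|y\|_Y\le K\eps$. For small $\eps$, the solution $z$ exists on $[0,T]$, with $\|z\|_M\lesssim\eps$ and $\|z\|_Z\lesssim\sqrt\eps$. With constants depending on $K$, we have $\|B\|_{Z\to Z}\lesssim\eps$ and
\begin{equation}\label{Q}
 \|Q(y)-\cK_TG\|_Z\lesssim\eps^{5/2}\quad\text{for some $G$ with }\|G\|_\infty\lesssim\eps^2 .
\end{equation}
For $h\in H^s$ we have $\|Bh\|_{H^s}\lesssim\eps\|h\|_Y$ and
\begin{equation}\label{B}
 \|Bh-\cK_TG_h\|_{H^s}\lesssim\eps^2\|h\|_{H^s},\qquad\|G_h\|_\infty\lesssim\eps\|h\|_{H^s},
\end{equation}
where $G_h$ is linear in $h$.
\end{Lemma}

\begin{proof}
Since $N$ is smooth and odd with $N'(0)=0$, we can write
\[
 N'(\phi+z)-N'(\phi)=\phi\,n_1(\phi,z)+N'(z),
\]
where $n_1=\mathcal O(|z|)$ is smooth and $N'(z)=\mathcal O(|z|^2)$. Integration in $z$ gives
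\[
 z_t=\cL z+J\bigl(\phi\,n_2(\phi,z)+N(z)\bigr),
\]
with
\[
 \|n_2(\phi,z)\|_M\lesssim\|z\|_M^2,\qquad \|N(z)\|_Z\lesssim\|z\|_M^2\|z\|_Z .
\]
The contraction principle in $C([0,T];Z)$ yields $z=\eu^{t\cL}y+\mathcal O(\eps^2)$. Duhamel's formula gives \eqref{Q} with $G=\langle x\rangle J\phi\,n_2$.

Let $\cU(t,\tau)$ be the propagator of $\cL+V(t)$, where
\[
 V(t)=J\bigl(N'(\phi+z(t))-N'(\phi)\bigr).
\]
Then
\begin{equation}\label{duh}
 TB=\int_0^T\eu^{(T-t)\cL}V(t)\,\cU(t,0)\,dt=\int_0^T\cU(T,t)V(t)\eu^{t\cL}\,dt .
\end{equation}
The part $J\phi\,n_1$ of $V$ is $\mathcal O(\eps)$ as a map from $M$ to $\Sigma^s$, also after multiplication by $\langle x\rangle$. The part $JN'(z)$ is $\mathcal O(\eps^2)$ on $H^s$ and $\mathcal O(\eps^{3/2})$ on $Z$. The first formula in \eqref{duh} now gives \eqref{B} and the bound on $Z$. The second gives the bound by $\|h\|_Y$.
\end{proof}

Let $\tilde Q$ denote the $H^s$ part of $Q$. Lemmas~\ref{lem:rage} and~\ref{lem:flow} imply the basic estimates
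\begin{equation}\label{small}
 \|R(\nu)B\|_{H^s\to H^s}=o(1),\qquad\|R(\nu)\tilde Q(y)\|_{H^s}=o(\eps).
\end{equation}

\subsubsection*{\bf Proof of Theorem~\ref{thm:ex}}
We work with radial functions, so that $X_0$ reduces to $\Span\{J\phi,\chi\}$. Let $U_0=\eu^{-\omega TJ}$ be the linearized round trip on constants. By nonresonance, $T(1-U_0)^{-1}$ is bounded for $T$ near $T_0$. The implicit function theorem gives
\[
 u_\infty=\eps c_0+\mathcal O(\eps^2),\qquad c_0=T(1-U_0)^{-1}f_\infty .
\]

We look for $u=\eu^{\theta J}(\phi+y)$ with $y=\eu^{-\theta J}u_\infty+\eps w$ and $w\in H^s$. The constant part of the equation $u=\cT(u)$ holds automatically. Its $H^s$ part reads
\begin{equation}\label{w}
 T^{-1}(1-\rho U)w=f_\theta+\eps E,
\end{equation}
where
\[
 f_\theta=-\phi+\eu^{-\theta J}f_0+T^{-1}(U-U_0)\eu^{-\theta J}c_0,\qquad
 E=E_\theta+\rho\,\eps^{-2}\tilde Q(y).
\]
The term $E_\theta$ collects the errors in replacing $(1-\rho)/T$ by $\eps$ and $\rho u_\infty$ by $\eps c_0$. The functions $f_\theta$ and $E_\theta$ and their $\theta$-derivatives are bounded in every $\Sigma^k$, by Duhamel's formula for $U-U_0$.

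Since $L_-\phi=0$, the functional $\langle\phi,\cdot\rangle$ is invariant under $\eu^{t\cL}$ on $Z$. Consequently
\begin{equation}\label{mass}
 \langle\phi,f_\theta\rangle=p\cos\theta-m .
\end{equation}

We now set
\[
 \theta=\theta_0+\eps\vartheta,\qquad w=w_1+\eta\chi+w_2,\qquad w_1=\rho^{-1}R(\rho^{-1})f_{\theta_0},
\]
with unknowns $w_2\in X_c$ and $\eta,\vartheta\in\R$. The term $w_1$ contains the Kelly sidebands. It satisfies $\|w_1\|_Y\lesssim1$ by Lemma~\ref{lem:lap}, so Lemma~\ref{lem:flow} applies for bounded $(w_2,\eta)$.

Let $\ell(h)$ be the coefficient of $J\phi$ in $P_0h$. Applying $P_c$, $\ell$, and $\langle\phi,\cdot\rangle$ to \eqref{w} gives the equivalent system
\begin{align*}
 w_2&=\rho^{-1}R(\rho^{-1})\bigl(f_\theta-f_{\theta_0}+\eps E\bigr),\\
 \eta&=-\rho^{-1}\ell(f_\theta+\eps E),\\
 \vartheta&=\vartheta+\frac1{p\sin\theta_0}\Bigl(\frac{p\cos\theta-m}{\eps}+\langle\phi,E\rangle-\frac{1-\rho}{\eps T}\,\eta\,\langle\phi,\chi\rangle\Bigr).
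\end{align*}
Note that $\sin\theta_0\neq0$ because $p>m$.

Consider the set $\|w_2\|_{H^s}\le1$, $|\eta|\le K_1$, $|\vartheta|\le K_2$. On it, $E$ is bounded independently of $K_2$. Its Lipschitz constants are $\mathcal O(1)$ in $(w_2,\eta)$ and $\mathcal O(\eps)$ in $\vartheta$. The three right-hand sides therefore behave as follows.
\begin{itemize}
\item The first is $o(1)$ and has Lipschitz constant $o(1)$, by \eqref{small} and Lemma~\ref{lem:lap}.
\item The second equals $-\ell(f_{\theta_0})+\mathcal O(\eps)$ and has Lipschitz constant $\mathcal O(\eps)$.
\item The third is bounded independently of $K_2$ for small $\eps$, since $p\cos\theta-m=-\eps\vartheta p\sin\theta_0+\mathcal O(\eps^2\vartheta^2)$. Its Lipschitz constants are $\mathcal O(1)$ in $(w_2,\eta)$ and $\mathcal O(\eps)$ in $\vartheta$.
\end{itemize}
Choose first $K_1$ and then $K_2$ large. The system then defines a contraction of this set for the norm $\|w_2\|_{H^s}+|\eta|+\tau|\vartheta|$, where $\tau>0$ is small and fixed. Its fixed point satisfies $\|y\|_Y\lesssim\eps$, which proves the existence statement.

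The construction works for every odd $s>d/2$. We carry it out with $s+8$ in place of $s$. In particular,
\begin{equation}\label{reg}
 \sup_{0\le t\le T}\|z(t)\|_{W^{s+8,\infty}+H^{s+8}}\lesssim\eps .
\end{equation}

For the converse statement, put $c(t)=\Phi_t(u_\infty)$ and $v(t)=\Phi_t(u_\infty+v)-c(t)$. Then $v(t)\to\eu^{\theta J}\phi$ uniformly in $t$, and
\[
 \frac{d}{dt}\|v(t)\|_{L^2}^2=2\langle v(t),JN'(v(t))c(t)\rangle+\mathcal O(\eps^2).
\]
Since $c(t)=\eps\eu^{-\omega tJ}c_0+\mathcal O(\eps^2)$, integration gives
\[
 \|v(T)\|_{L^2}^2-\|v\|_{L^2}^2=2\eps\langle\phi,(U-U_0)\eu^{-\theta J}c_0\rangle+o(\eps T).
\]
On the other hand, $\rho v(T)=v-\eps Tf_0$. Comparing the two identities yields $\langle\phi,f_\theta\rangle\to0$, and \eqref{mass} completes the proof. \qed

\subsubsection*{\bf Resolvent estimates}
It remains to prove Lemmas~\ref{lem:lap} and~\ref{lem:rage}.

Let $L^2_\sigma=\langle x\rangle^{-\sigma}L^2$. We use the following facts from Agmon's theory \cite{Agmon}.
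\begin{itemize}
\item The resolvent $(-\Delta-\lambda)^{-1}:L^2_2\to H^2_{-2}$ extends continuously in norm from either half-plane to $\lambda\in(0,\infty)$.
\item Its norm from $L_2^2$ to $L^2_{-2}$ is $\mathcal O(|\lambda|^{-1/2})$ as $|\lambda|\to\infty$.
\item If $\lambda>0$, and $k$ decays rapidly and has a Fourier transform that vanishes on the sphere of radius $\sqrt\lambda$, then $(-\Delta-\lambda\pm\iu0)^{-1}k\in L^2$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:lap}]
We may assume $b\in X_c$. Write $\nu=\eu^{T\lambda}$ with $\lambda$ small and $\operatorname{Re}\lambda>0$, and put $\lambda_n=\lambda+2\pi\iu n/T$. Recall that
\[
 \frac1{1-\eu^{-w}}=\frac12+\sum_{n\in\Z}\frac1{w+2\pi\iu n},
\]
with symmetric summation. We apply the spectral theorem and expand each resolvent with $n\neq0$ twice. This gives
\begin{equation}\label{sum}
 \nu R(\nu)b=(\lambda-\cL)^{-1}b+p_0b+p_1\cL b+\sum_{n\ne0}\lambda_n^{-2}(\lambda_n-\cL)^{-1}\cL^2b,
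\end{equation}
where $p_0=T/2+\sum_{n\ne0}\lambda_n^{-1}$ and $p_1=\sum_{n\neq0}\lambda_n^{-2}$. The first three terms are analytic near $\lambda=0$ and bounded in $H^3\subset L^\infty$.

We claim that the operators $(\lambda_n-\cL)^{-1}$, $n\ne0$, are uniformly bounded from $L^2_2$ to $L^\infty$. In coordinates that diagonalize $J$, the operator $\mu-\cL$ is a constant invertible matrix times
\[
 \operatorname{diag}(-\Delta+\omega-\iu\mu,\,-\Delta+\omega+\iu\mu)+W,
\]
where $W$ is a real symmetric matrix of Schwartz functions. Let $\mathcal G(\mu)$ be the inverse of the diagonal part. The operator $W\mathcal G(\mu)$ is compact on $L_2^2$. It is continuous up to $\operatorname{Re}\mu=0$ away from $\mu=\pm\iu\omega$, and it tends to zero as $|\operatorname{Im}\mu|\to\infty$. Hence $1+W\mathcal G(\lambda_n)$ has a uniformly bounded inverse when $|\lambda_n|$ is large. If $T_0=0$, this covers all $n\ne0$.

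If $T_0>0$, finitely many $n$ remain. For these, $\lambda_n$ is close to $\mu=2\pi\iu n/T_0$. By nonresonance, $\mu\neq\pm\iu\omega$ and $\mu$ is not an eigenvalue of $\cL$. Suppose that $k+W\mathcal G(\mu)k=0$, and put $h=\mathcal G(\mu)k$. Then $k=-Wh$ decays rapidly, and $\int h\cdot\bar k$ is real. At most one diagonal entry of $\mathcal G(\mu)$ is evaluated on the continuous spectrum. If there is one, the imaginary part of $\int h\cdot\bar k$ is a nonzero multiple of the squared $L^2$ norm of the corresponding component of $\hat k$ on a sphere. That component therefore vanishes on the sphere. In either case $h\in L^2$ and $\cL h=\mu h$, so $h=0$ and $k=0$. By the Fredholm alternative, $1+W\mathcal G$ is invertible near $\mu$.

Finally, the kernel of $\mathcal G(\lambda_n)$ is bounded by $C|x|^{-(d-1)/2}$, which belongs to $L^2+L^\infty$. Since $L_2^2\subset L^1\cap L^2$, the claim follows.

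Thus \eqref{sum} bounds $R(\nu)b$ in $L^\infty$. We apply this bound to $\cL^j\eu^{t\cL}b$ for $j\le(s+1)/2$. Local elliptic regularity then gives
\[
 \|\eu^{t\cL}R(\nu)b\|_{W^{s,\infty}}\lesssim\|b\|_{\Sigma^k}.
\]
For $h=R(\nu)b$ we have $\nu h=Uh+Tb$. Since $U$ is unitary,
\[
 (|\nu|^2-1)|h|^2=2T\operatorname{Re}(Uh,b)+T^2|b|^2\lesssim T\|b\|_{\Sigma^k}^2 .
\]
As $|\nu|^2-1\ge2a\eps T$, we obtain $\sqrt\eps\,|h|\lesssim\|b\|_{\Sigma^k}$.

The last assertion follows from \eqref{sum}. The series converges uniformly, and its terms are continuous in $\lambda_n$ up to the imaginary axis, as maps into $L^2_{-2}$. If $T_0=0$, the whole series is $\mathcal O(T^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rage}]
We first show that
\[
 \cK G=\int_0^1\eu^{t\cL}\langle x\rangle^{-1}G(t)\,dt
\]
is compact from $L^2(0,1;H^s)$ to $H^s$. The same proof applies to $\cK_T$. The adjoint is $h\mapsto\langle x\rangle^{-1}\eu^{t\cL^*}h$, acting on $H^{-s}$. Up to an error of small norm, we may replace the weight by a cutoff $\varphi\in C_c^\infty$.

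By local smoothing \cite{CS} and Duhamel's formula, $h\mapsto\varphi\,\eu^{t\cL^*}h$ is bounded from $H^{-s}$ to $L^2(0,1;H^{-s+1/2})$. If $h$ tends weakly to zero, the images tend to zero in $L^2(0,1;H^{-s-1})$, by Rellich's theorem and dominated convergence. By interpolation they tend to zero in $L^2(0,1;H^{-s})$. This proves compactness.

We may assume $\|G\|_\infty\le1$. The geometric series for $R(\nu)$ gives
\[
 R(\nu)\cK_TG=\int_0^\infty\eu^{t\cL}P_c\langle x\rangle^{-1}\tilde G(t)\,dt=\sum_{n\ge0}\eu^{n\cL}P_c\cK G_n .
\]
Here $\tilde G(nT+t)=\nu^{-n-1}G(T-t)$ for $0\le t<T$, and $G_n=\tilde G(n+\cdot)$ has norm at most $\eu^{-a\eps n}$. Since $\eps\sum_n\eu^{-a\eps n}\lesssim1$, we may approximate $\cK$ by operators of finite rank, uniformly in $\eps$.

Let $k$ belong to the continuous subspace of $\cL$, and let $|c_n|\le\eu^{-a\eps n}$. Then
\[
 \eps^2\Bigl|\sum_{n\ge0}c_n\eu^{n\cL}k\Bigr|^2\lesssim\eps\sum_{l\in\Z}\eu^{-a\eps|l|}\,|(\eu^{l\cL}k,k)| .
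\]
The right-hand side tends to zero by Wiener's theorem, because the spectral measure of $k$ has no atoms. So the continuous component of $\eps R(\nu)\cK_TG$ tends to zero.

By compactness of $\cK$, the component in the closed span of $\{\psi_j:j>j_0\}$ is uniformly small for large $j_0$. The coefficient of $\psi_j$ is $\mathcal O(\eps T/|\nu-\eu^{\iu\beta_jT}|)$. A diagonal argument gives the convergence and \eqref{res}.

If $\xi\to0$, then \eqref{res} cannot hold. For $T_0>0$ this is because $\beta_jT_0\notin2\pi\Z$, and for $T_0=0$ because $\beta_j\ne0$. Every limit is then zero, which proves the last assertion.
\end{proof}

\section{Stability analysis}\label{sec:stab}

Let $u=\eu^{\theta J}(\phi+y)$ be the fixed point constructed above. Then $\cA$ is conjugate to $\rho\,\cU$, where $\cU=U+TB$. The operator $\cU$ is the propagator of a linear Hamiltonian equation, so it is symplectic:
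\begin{equation}\label{symp}
 \Omega(\cU h,\cU k)=\Omega(h,k).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:spec}}
We determine the spectrum of $\cU$ in $\cD$. This region corresponds to $|\mu|\ge\eu^{-(1-a)\eps T}$ for $\cA$.

\subsubsection*{\bf Essential spectrum}
By \eqref{B} and Lemma~\ref{lem:rage}, the operator $\cU$ is a compact perturbation of $UP_c+\mathcal O(\eps^2T)$. For $\nu\in\cD$, the inverse of $\nu-UP_c$ has norm $\mathcal O((\eps T)^{-1})$. Hence $\nu-\cU$ is Fredholm of index zero, and the spectrum in $\cD$ consists of eigenvalues.

\subsubsection*{\bf Discrete spectrum}
We first exclude instabilities caused by internal modes or by radiation.

\begin{Lemma}\label{lem:far}
Let $r>0$. For $(\eps,T)$ close to $(0,T_0)$, the operator $\cU$ has no eigenvalue $\nu\in\cD$ with $|\xi|\ge r$.
\end{Lemma}

\begin{proof}
Otherwise there is a sequence $(\eps,T)\to(0,T_0)$ of such eigenvalues, with eigenvectors $h$ of norm one. Since $(U-1)/T$ is nilpotent on $X_0$ and $|\xi|\ge r$, we have $P_0h=\mathcal O(\eps)$. Moreover, $P_ch=R(\nu)Bh$. By \eqref{B} and Lemma~\ref{lem:rage}, a subsequence of $h$ converges to a vector $h_*=\sum a_j\psi_j\ne0$.

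If $a_j$ and $a_l$ are both nonzero, then \eqref{res} implies
\[
 T^{-1}|\eu^{\iu\beta_jT}-\eu^{\iu\beta_lT}|\to0.
\]
By nonresonance, $\beta_j$ and $\beta_l$ have the same sign. Therefore
\[
 \iu\,\Omega(h_*,\bar h_*)=\sum_j|a_j|^2\,\frac{\langle L\psi_j,\bar\psi_j\rangle}{\beta_j}\ne0 .
\]
But \eqref{symp} and $|\nu|>1$ force $\Omega(h,\bar h)=0$ along the sequence. This is a contradiction.
\end{proof}

\subsubsection*{Eigenvalues close to one}
Since $u$ is radial, the eigenvalue problem splits according to the parities in $x_1,\dots,x_d$. On functions that are odd in at least two variables we have $P_0=0$. An eigenvector would satisfy $h=R(\nu)Bh$, which \eqref{small} excludes for small $\xi$.

In each of the other $d+1$ classes, $X_0$ is spanned by a single pair $(e,e^*)$. Here $e=S\phi$, with $S=J$ or $S=\partial_j$. We fix such a class. By \eqref{small}, the reduced resolvent
\[
 \tilde R=T(\nu-P_c\,\cU|_{X_c})^{-1}P_c=(1-RB)^{-1}R,\qquad R=R(\nu),
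\]
exists for small $\xi$. It satisfies
\begin{equation}\label{Rt}
 \|\tilde R\|\lesssim\eps^{-1},\qquad\|\tilde RB\|=o(1),\qquad\tilde R=R+\tilde RBR=R+RB\tilde R .
\end{equation}
By Schur's complement formula, the eigenvalues of $\cU$ with small $\xi$ are the zeros of the analytic function
\[
 D(\xi)=\det\Bigl(\xi-P_0\bigl[T^{-1}(U-1)+B+B\tilde RB\bigr]\big|_{X_0}\Bigr),
\]
and their algebraic multiplicities are the orders of these zeros. The function $D$ is real for real $\xi$.

The roots can have size $\sqrt\eps$, while the loss is only $\eps$. We therefore need their distance from the unit circle with an error $o(\eps)$. The symplectic structure provides this accuracy.

\begin{Lemma}\label{lem:det}
There is a real number $\gamma$, independent of $\xi$, such that
\begin{equation}\label{det}
 D(\xi)=\xi^2-\gamma\,(1+T\xi)+o(\eps|\xi|).
\end{equation}
It satisfies
\[
 \gamma=-\eps\,\frac{p\sin\theta_0}{\langle\phi,\chi\rangle}+\mathcal O(\eps^2)\quad\text{if }S=J,\qquad
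 \gamma=\eps\,\frac{4q\sin\theta_0}{dm}+\mathcal O(\eps^2)\quad\text{if }S=\partial_j .
\]
\end{Lemma}

\begin{proof}
Write
\[
 Be=\eps\,(b_1e+b_2e^*+b_c),
\]
where $b_1,b_2\in\R$ and $b_c\in X_c$ are bounded. The coefficient of $e^*$ in $P_0h$ is $\Omega(e,h)/\kappa$. Since $Ue=e$, identity \eqref{symp} gives
\begin{equation}\label{dual}
 \Omega(e,Bh)=-\Omega(Be,\cU h)\qquad\text{for all }h .
\end{equation}

\emph{Step 1 (The contribution of radiation).} By \eqref{duh},
\begin{equation}\label{Be}
 Be=\frac1T\int_0^T\eu^{(T-t)\cL}V(t)e\,dt+\mathcal O(\eps^2).
\end{equation}
Together with \eqref{reg}, this shows that $b_c=b+\mathcal O(\eps)$ in $H^s$, where $b\in X_c$ is real and bounded in $\Sigma^{s+7}$. Lemmas~\ref{lem:lap} and~\ref{lem:flow} give $\|BRb\|_{H^s}\lesssim\eps$. Hence \eqref{Rt} implies
\[
 \tilde Rb_c=Rb+Rk\qquad\text{with}\qquad\|k\|_{H^s}\lesssim\eps .
\]
We have $\|Rb\|_{H^s}\lesssim\eps^{-1/2}$ by Lemma~\ref{lem:lap}. Furthermore,
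\[
 \Omega(b,Rk)=\Omega\bigl(T(\nu-U^{-1})^{-1}b,\,k\bigr),
\]
and the first argument on the right has norm $|R(\bar\nu)b|\lesssim\eps^{-1/2}$ by the spectral theorem. Consequently
\[
 \Omega(b_c,\tilde Rb_c)=\Omega(b,Rb)+\mathcal O(\sqrt\eps)=F+o(1),
\]
where $F=\Omega(b,R(\rho^{-1})b)$ is real and bounded.

Now let $h=\tilde RBe=\eps\tilde Rb_c$. Then
\[
 P_c\,\cU h=\nu h-\eps Tb_c,\qquad P_0\,\cU h=TP_0Bh=o(\eps).
\]
Inserting this into \eqref{dual} gives
\[
 \Omega(e,B\tilde RBe)=-\eps\nu\,\Omega(b_c,h)+o(\eps^2)=-\eps^2F+o(\eps^2).
\]

\emph{Step 2 (The determinant).} Identity \eqref{dual} with $h=e^*$ gives
\[
 \Omega(e,Be^*)/\kappa=-\eps b_1+\eps Tb_2+\mathcal O(\eps^2).
\]
Since $\|B\tilde RB\|=o(\eps)$, the matrix in the definition of $D$ is
\[
 \begin{pmatrix}
 \eps b_1+o(\eps)&1+\eps b_3+o(\eps)\\[2pt]
 \eps b_2-\eps^2F/\kappa+o(\eps^2)&-\eps b_1+\eps Tb_2+o(\eps)
 \end{pmatrix}
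\]
in the basis $(e,e^*)$, with $b_3$ real and bounded. Therefore
\[
 D(\xi)=\xi^2-\eps b_2(1+T\xi)-\eps^2C+o(\eps|\xi|+\eps^2),
\]
where $C=b_1^2-Tb_1b_2+b_2b_3-F/\kappa$. As $|\xi|\ge a\eps$, this is \eqref{det} with $\gamma=\eps b_2+\eps^2C$.

\emph{Step 3 (The coefficient $b_2$).} By gauge and translation invariance, the function $S(\phi+z)=e+Sz$ solves the linearized equation $h_t=(\cL+V)h$. Hence, by \eqref{reg},
\[
 \frac d{dt}\Omega(e,Sz)=\Omega(e,Ve)+\mathcal O(\eps^2).
\]
The fixed point equation gives
\[
 z(T)-z(0)=\eps T(\phi-\eu^{-\theta J}f)+\mathcal O(\eps^2T)\qquad\text{in }L^\infty .
\]
We integrate in time and use \eqref{Be} and $\Omega(e,S\phi)=0$. This yields
\[
 \kappa b_2=-\Omega(S\phi,\eu^{-\theta J}Sf)+\mathcal O(\eps)=\sin\theta_0\,\langle S\phi,Sf\rangle+\mathcal O(\eps).
\]
Finally, $\langle S\phi,Sf\rangle$ equals $p$ for $S=J$ and $q/d$ for $S=\partial_j$.
\end{proof}

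We now locate the zeros of $D$ in $\{\nu\in\cD:|\xi|\le r\}$, where $r>0$ is small and fixed. There are three cases.

\emph{Case 1: $\gamma<0$.} The roots $\xi_\pm$ of $\xi^2-\gamma(1+T\xi)$ are complex conjugate, and the points $1+T\xi_\pm$ lie on the unit circle. Thus $|\xi-\xi_\pm|\ge a\eps$. Also $|\xi_\pm|=\sqrt{|\gamma|}\le|\xi_+-\xi_-|$, so the larger of the two distances $|\xi-\xi_\pm|$ is at least $|\xi|/3$. It follows that
\[
 |\xi^2-\gamma(1+T\xi)|\ge a\eps|\xi|/3,
\]
and $D$ has no zero by \eqref{det}.

\emph{Case 2: $\gamma\gtrsim\eps$.} By \eqref{det}, the real function $D$ changes sign at a point $\xi=\sqrt\gamma\,(1+o(1))$. The corresponding eigenvalue of $\cA$ is
\[
 \rho\,(1+T\xi)=1+T\sqrt\gamma\,(1+o(1)).
\]

\emph{Case 3: $S=\partial_j$ and $f$ is constant.} Here $\gamma=\mathcal O(\eps^2)$. Translation invariance gives $\cA\,\partial_ju=\partial_ju$, so $D$ vanishes at $\xi=(\eu^{\eps T}-1)/T$. By \eqref{det}, this forces $\gamma=\eps^2(1+o(1))$. Hence
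\[
 D(\xi)=\xi^2-\eps^2+o(\eps|\xi|).
\]
In the region under consideration $|\xi+\eps|\ge|\xi|/2$, and on its boundary $|\xi-\eps|\ge(1-a)\eps/2$. By Rouch\'e's theorem, $D$ has exactly one zero in the region, and it is simple. It corresponds to the eigenvalue $1$ of $\cA$.

Under the hypotheses of (i), Case~2 occurs for $S=J$ or for $S=\partial_j$. In (ii), Case~1 occurs in all $d+1$ classes. In (iii), Case~1 occurs for $S=J$, and Case~3 occurs in the other $d$ classes. Together with Lemma~\ref{lem:far}, this proves Theorem~\ref{thm:spec}. \qed

\subsection{Proof of Theorem~\ref{thm:nonlin}}
We treat case (iii). Case (ii) is the same argument without translations.

Fix $\eps$ and $T$, and let $P$ be the spectral projection of $\cA$ for the eigenvalue $1$. We apply Theorem~\ref{thm:spec} with $a/2$ in place of $a$. It provides an equivalent norm on $\Ker P$ in which
\[
 \|\cA|_{\Ker P}\|<\mu:=\eu^{-(1-a)\eps T}.
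\]
Since $u-u_\infty\in H^{s+8}$, the map
\[
 \R^d\times\Ker P\ni(\sigma,h)\mapsto u(\cdot-\sigma)+h
\]
is a $C^1$ chart of $u+H^s$ near $u$. The map $\cT$ is smooth and fixes all translates of $u$. Therefore
\[
 \cT\bigl(u(\cdot-\sigma)+h\bigr)=u(\cdot-\sigma)+\cA h+\mathcal O\bigl((|\sigma|+\|h\|)\|h\|\bigr).
\]
The coordinates $(\sigma_n,h_n)$ of the iterates thus satisfy
\[
 |\sigma_{n+1}-\sigma_n|+\|h_{n+1}-\cA h_n\|\le C(|\sigma_n|+\|h_n\|)\|h_n\| .
\]
For small $v_0$, induction gives $\|h_n\|\le\mu^n\|h_0\|$ and $|\sigma_{n+1}-\sigma_n|\le\mu^n\|h_0\|$. Hence $\sigma_n$ converges geometrically to some $\sigma_\infty$, and the theorem follows. \qed

\subsection{Proof of Corollary~\ref{cor:kerr}}
For $\phi=\sqrt{2\omega}\sech(\sqrt\omega\,x)$ we have
\[
 m=4\sqrt\omega,\qquad p=\sqrt2\,\pi f,\qquad\langle\phi,\chi\rangle=\tfrac12\,\partial_\omega m>0 .
\]
The remaining parts of (A) follow from Sturm--Liouville theory, because $L_+\phi'=0$ and $\phi'$ has exactly one zero. The condition $p>m$ is equivalent to $\omega<\pi^2f^2/8$.

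We check that $\Lambda=\emptyset$, using the known identity \cite{CGNT,Martel}
\[
 A^2L_+L_-=(-\partial_x^2+\omega)^2A^2,\qquad A=\partial_x-\phi'/\phi .
\]
Let $\cL h=\iu\beta h$ with $\beta>0$. The second component of $h$ satisfies $L_+L_-h_2=\beta^2h_2$. Then $A^2h_2$ is an $L^2$ eigenfunction of a constant coefficient operator, so it vanishes. This gives $h_2\in\Span\{\phi,x\phi\}\subset\Ker(L_+L_-)$, and hence $h=0$.

Thus $T_0=1$ is nonresonant for each of the finitely many admissible values of $\omega$. Theorems~\ref{thm:ex}--\ref{thm:nonlin} apply to all of them once $\eps$ is small. \qed

\end{document}
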